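\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\F{\mathbb F}\def\Z{\mathbb Z}
\def\cH{\mathcal H}\def\cM{\mathcal M}\def\cX{\mathcal X}\def\cY{\mathcal Y}
\def\fqs{\mathbb F_{q^2}}
\def\PGU{{\rm PGU}}\def\PSU{{\rm PSU}}\def\PGL{{\rm PGL}}\def\PSL{{\rm PSL}}\def\SL{{\rm SL}}

\title[Maximal quotients of arbitrary Hermitian curves]{The genera of $\mathbb F_{q^2}$-maximal quotients of arbitrary Hermitian curves for odd $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Montanucci and Zini listed the genera of the quotients of the Hermitian curve $\cH_q$ for $q\equiv1\pmod4$. An $\fqs$-maximal curve can be a Galois quotient of a larger Hermitian curve $\cH_Q$ without being a quotient of $\cH_q$. We extend the classification to all $Q$. In odd characteristic, every quotient of $\cH_Q$ of genus at least $3$ has the same genus as a quotient of $\cH_q$, where $\fqs$ is the smallest field over which it has a maximal model.
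\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime, $q=p^n$, and $K=\bar\F_p$. A projective, absolutely irreducible, non-singular curve of genus $g$ over $\fqs$ is $\fqs$-maximal when it has $q^2+1+2gq$ rational points. The basic example is the Hermitian curve $\cH_q:y^q+y=x^{q+1}$, with automorphism group $\PGU(3,q)$. All its quotients are again $\fqs$-maximal; see \cite[Chapter 10]{HKT}.

The genus of $\cH_q/G$ has been studied according to the action of $G$ on the plane:
\begin{itemize}
\item for groups with a fixed point in $\cH_q(\fqs)$, in \cite{GSX,BMXY};
\item for groups with an invariant triangle, in \cite{CKT,DVMZ};
\item for groups with no invariant point or triangle, in \cite{MZ2};
\item for groups with a fixed point off $\cH_q$, when $q\equiv1\pmod4$, in \cite{MZ}.
\end{itemize}
With the last case Montanucci and Zini completed the list of genera for $q\equiv1\pmod4$.

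In these results the covering curve is $\cH_q$ itself. However, a quotient of $\cH_Q$ may have a maximal model over a much smaller field $\fqs$, and it need not then be a quotient of $\cH_q$ (Proposition \ref{example}). For a given $q$ there are infinitely many $Q$ to consider. We prove that the large ones contribute no further genera.

\begin{theorem}\label{main}
Let $Q$ be a power of $p$ and $G\le\PGU(3,Q)$. Let $\cX=\cH_Q/G$ have genus $g\ge2$, with $g\ge3$ if $p=3$. Let $q$ be the least power of $p$ such that $\cX$ is $K$-isomorphic to an $\fqs$-maximal curve. Then some quotient of $\cH_q$ has genus $g$. It can be chosen hyperelliptic if $\cX$ is hyperelliptic.
\end{theorem}

Theorem \ref{list} deduces a formula for the set of genera of all $\fqs$-maximal curves which are Galois covered over $K$ by some Hermitian curve. For a non-square $q\equiv1\pmod4$ this set is the union of the lists of \cite{MZ} over the subfields of $\F_q$. For a square $q$ the formula also involves the hyperelliptic quotients of smaller Hermitian curves, which we do not enumerate. We do not treat characteristic $2$, or genus $2$ in characteristic $3$.

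The fields of maximality were known for particular families, such as Hurwitz curves \cite{AKT}, curves $y^k=x^m+x$ \cite{TT}, and hyperelliptic Chebyshev curves \cite{TTop}. Ma and Wang \cite{MW} showed that $\cH_Q/G$ determines $G$ up to conjugacy when $|G|\le Q/3$. That result does not apply to Theorem \ref{main}, since $q<Q$ forces $2g<Q^{2/3}$, so that $G$ is large.

The paper is organized as follows. Section \ref{prel} collects preliminary results. Sections \ref{tri}, \ref{point} and \ref{rest} prove Theorem \ref{main} for the different classes of subgroups. Section \ref{final} contains the resulting list and the example mentioned above.

\section{Preliminary results}\label{prel}

Curves and morphisms are taken over $K$. A curve is \emph{$q$-maximal} if it has an $\fqs$-maximal model.

Let $\cX$ have genus $g\geq2$. A purely inseparable endomorphism $\Phi$ of $\cX$ of degree $q^2>1$ is the Frobenius morphism of a model over $\fqs$. We say that $\Phi$ has \emph{multiplier} $\mu=\pm q$ if it acts as $\mu$ on the Jacobian. Since ${\rm Aut}(\cX)$ acts faithfully on the Jacobian, $\Phi$ is determined by $\mu$, and hence commutes with every automorphism; compare \cite{GSY}.

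The curve is $q$-maximal exactly when $-q$ is a multiplier. In that case we call the fixed points of the corresponding $\Phi$ \emph{rational}, and we have (see \cite[Chapter 10]{HKT})
\begin{equation}\label{fund}
qP+\Phi(P)\sim qP'+\Phi(P')\quad\text{for all }P,P'\in\cX,\qquad 2g\le q(q-1).
\end{equation}
If the maximal model has a map of degree $\gamma$ to $\mathbb P^1$ over $\fqs$, counting points gives
\begin{equation}\label{gon}
2g\le(\gamma-1)(q+1/q).
\end{equation}
In particular $2g\le q-1$ if $\cX$ is hyperelliptic.

\begin{lemma}\label{basic}
Let $\cX$ be $q$-maximal of genus at least $2$.
\begin{itemize}
\item[(i)] Every curve of genus at least $2$ covered by $\cX$ is $q$-maximal.
\item[(ii)] If $q$ is least possible, then $\cX$ is $Q$-maximal if and only if $Q=q^h$, where $h$ is odd or $\cX$ is hyperelliptic.
\item[(iii)] If $\cX$ is hyperelliptic, the cross-ratios of its branch points are squares in $\fqs$.
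\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $f:\cX\to\cX'$ be a cover. By \eqref{fund} there is a fixed class $D$ with $f\Phi(P)\sim D-qf(P)$. Hence $P'\mapsto D-qP'$ defines an endomorphism of $\cX'$ with multiplier $-q$.

(ii) Of two purely inseparable endomorphisms, the one of larger degree factors through the other. So the set of multipliers is closed under products, and under quotients $\mu'/\mu$ with $|\mu'|>|\mu|$. Moreover $-\mu$ is a multiplier along with $\mu$ if and only if $\cX$ is hyperelliptic. The claim follows.

(iii) Since $\Phi$ acts as $\pm1$ on the $4$-torsion, the $4$-torsion is rational on the maximal model or on its quadratic twist. Write that curve as $y^2=c\prod(x-e_i)$, with odd degree and $e_i\in\fqs$. The $2$-descent map vanishes on the $2$-torsion, so all $(e_i-e_0)/(e_j-e_0)$ are squares.
\end{proof}

The next lemma extends an argument used for Kummer curves in \cite{TT}.

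\begin{lemma}\label{fix}
Let $\cX$ be $q$-maximal of genus at least $2$. Let $\sigma\ne1$ be an automorphism of order prime to $p$ with $\rho\ge3$ fixed points.
\begin{itemize}
\item[(i)] We have $\sigma^{q^6-1}=1$. If two fixed points are rational, then $\sigma^{q+1}=1$.
\item[(ii)] All fixed points are rational if $\rho\ge5$. The same holds if $\rho=4$ and either one of them is rational or $\sigma^{q-1}\neq1$.
\item[(iii)] We have $\rho\le q+1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\lambda_R$ be the eigenvalue of $\sigma$ on the cotangent space at a fixed point $R$. It has the same order as $\sigma$, and $\lambda_{\Phi(R)}=\lambda_R^{q^2}$. For fixed points $P\neq P'$, take a function $f$ with divisor $qP+\Phi(P)-qP'-\Phi(P')$. It is an eigenfunction of $\sigma$, and its eigenvalue equals $\lambda_R^{v_R(f)}$ for every fixed point $R$. If $P,P'$ are rational, a third fixed point gives $\lambda_P^{q+1}=1$.

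Let $P$ be non-rational and $P'\ne P,\Phi^{-1}(P)$. The eigenvalue is $\lambda_P^q\ne1$, so all fixed points lie in $\{P,\Phi(P),P',\Phi(P')\}$. Thus $\rho\le4$, and $\rho=3$ if $P'$ can be taken rational. If $\rho=4$, then $\lambda_P^q=\lambda_P^{q^2}$, so $\sigma^{q-1}=1$. If $\rho=3$, then $\Phi^3$ fixes one of the three points, so $\sigma^{q^6-1}=1$. This proves (i) and (ii).

For (iii) we may assume that the fixed points are rational. They are then among the fixed points of $\sigma\Phi$. By the Lefschetz formula these number $(q+1)^2-q\rho$.
\end{proof}

Let $\cM_Q\cong{\rm GU}(2,Q)$ be the stabilizer of a point of ${\rm PG}(2,Q^2)\setminus\cH_Q$. Its center $Z$ is a group of homologies of order $Q+1$, and $\cM_Q/Z\cong\PGL(2,Q)$. Mitchell's classification \cite{Mi}, in the form of \cite{MZ2} and \cite[Section 2]{MZ}, combines with Dickson's list of subgroups of $\PGL(2,Q)$ as follows.

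\begin{theorem}\label{sub}
Every $G\le\PGU(3,Q)$ satisfies one of the following.
\begin{itemize}
\item[(a)] $G$ is monomial in coordinates in which $\cH_Q$ is $\sum_{i=1}^3X_i^QX_{\pi(i)}=0$, for some $\pi\in\mathbf S_3$.
\item[(b)] $G$ fixes a point of $\cH_Q(\F_{Q^2})$.
\item[(c)] $G\le\cM_Q$, and $GZ/Z$ is $\mathbf A_4$, $\mathbf S_4$, $\mathbf A_5$, $\PSL(2,s)$ or $\PGL(2,s)$, with $Q=s^e$.
\item[(d)] $G$ is $\PSL(2,s)$ or $\PGL(2,s)$ preserving a conic, with $s\ge5$ and $Q=s^e$.
\item[(e)] $G$ is a subfield group $\PSU(3,s)$ or $\PGU(3,s)$, with $Q=s^e$ and $e$ odd.
\item[(f)] $G$ is $\mathbf A_5$ preserving a conic; or $Q$ is not a square and $|G|$ is one of $36,72,168,216,360$; or $Q$ is an odd power of $5$ and $|G|\in\{720,2520\}$.
\end{itemize}
\end{theorem}

The Riemann--Hurwitz formula reads
\begin{equation}\label{RH}
2g(\cH_Q/G)\,|G|=Q^2-Q+\sum_{1\ne\sigma\in G}(2-i(\sigma)).
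\end{equation}
Here $i(\sigma)$ is $Q+1$ for a homology and $Q+2$ for an elation. It is $2$ for any other element of order $p$, and $1$ if $p$ is a proper divisor of the order. Each remaining element fixes exactly the vertices of a triangle, and $i(\sigma)\in\{0,2,3\}$ is the number of vertices on $\cH_Q$; see \cite[Section 2]{MZ}.

For $x\in\mathbb Q/\Z$ put $B(x)=\{x\}-\frac12$ if $x\ne0$, and $B(0)=0$. The following is the terminal lemma of \cite{MS}. For non-cyclic groups it follows from \cite[Theorem 3.8]{Ce} by counting dimensions.

\begin{theorem}\label{terminal}
Let $A$ be a finite abelian group. If $\sum_{\alpha\in A}c_\alpha B(\chi(\alpha))=0$ for all homomorphisms $\chi:A\to\mathbb Q/\Z$, then $c_\alpha=c_{\alpha^{-1}}$ for all $\alpha$.
\end{theorem}

\begin{theorem}[\cite{HLX}]\label{kneser}
Let $V_1,V_2$ be nonzero additive subgroups of a finite field. Let $T$ be the additive span of $V_1V_2$, and $E'$ the subfield $\{x:xT\subseteq T\}$. Then $|T|\ge|V_1||V_2|/|E'|$.
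\end{theorem}

In Sections \ref{tri}--\ref{rest}, the curve $\cX=\cH_Q/G$ and $q=p^n$ are as in Theorem \ref{main}. By Lemma \ref{basic}, $Q=q^h$, and $h$ is odd unless $\cX$ is hyperelliptic. We say that $\cX$ \emph{descends} if it satisfies the conclusion of Theorem \ref{main}.

\section{$G$ stabilizes a triangle}\label{tri}

A \emph{triangle cover} is a Galois cover $\cY\to\mathbb P^1$ of positive genus, branched over three points, whose group $A$ is abelian of order prime to $p$. Fix a compatible system of roots of unity in $K$. It singles out inertia generators $\sigma_1,\sigma_2,\sigma_3\ne1$ with product $1$. It also identifies each character of $A$ with a triple $(a,b,c)\in(\mathbb Q/\Z)^3$ of sum $0$, namely its values on the $\sigma_i$.

The cover has \emph{type $Q$} if $\alpha\mapsto\alpha^{-Q}$ permutes the multiset $\{\sigma_1,\sigma_2,\sigma_3\}$. This holds in particular if the exponent of $A$ divides $Q+1$. We denote by $\Gamma$ a group of automorphisms of $\cY$ which normalizes $A$ and acts faithfully on the three branch points. It permutes the $\sigma_i$ accordingly.

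\begin{lemma}\label{torus}
The curves $\cY/\Gamma$ of positive genus, with $\cY$ of type $Q$, are exactly the quotients of $\cH_Q$ of positive genus by the groups in Theorem \ref{sub}(a).
\end{lemma}

\begin{proof}
The three monomials $X_i^QX_{\pi(i)}$ map $\cH_Q$ onto a line. This is a triangle cover for the group of diagonal automorphisms. Its characters are all the triples $(a_i)$ of sum $0$ with $Qa_i+a_{\pi^{-1}(i)}=0$. So the triangle covers of type $Q$ are its intermediate covers of positive genus, as $\pi$ varies.

Given $\cY$ and $\Gamma$, we can take $\pi$ to commute with $\Gamma$. This is automatic if the $\sigma_i$ are distinct, and otherwise $\pi=1$ works. The permutations of coordinates given by $\Gamma$ then preserve $\cH_Q$, so $\Gamma$ lifts to monomial automorphisms.
\end{proof}

The use of Bernoulli sums in the next proof goes back to \cite{KR}.

\begin{proposition}\label{triangle}
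If $\cX\cong\cY/\Gamma$ with $\cY$ of type $Q$, then $\cX$ is a quotient of $\cH_q$.
\end{proposition}

\begin{proof}
Put $\delta(x)=B(q^2x)-B(x)$, and $D(\chi)=\delta(a)+\delta(b)+\delta(c)$ for $\chi=(a,b,c)$.

\emph{Step 1: $D(\chi)=0$ if $\chi$ has trivial stabilizer in $\Gamma$.}
This is clear if a coordinate of $\chi$ vanishes. Otherwise $B(a)+B(b)+B(c)=\pm\frac12$, and by the Chevalley--Weil formula the sign decides which of $\chi,-\chi$ occurs in $H^0(\cY,\Omega^1)$. Suppose that $\chi$ occurs, with eigenform $\omega$.

Each $\alpha\in A$ defines an endomorphism of the Jacobian of $\cX$: pull back to $\cY$, apply $\alpha$, and push forward. These endomorphisms commute with $-q$, so they are defined over $\fqs$. The trace of $\omega$ to $\cX$ is a nonzero common eigenform, with eigenvalues $\sum_{\gamma\in\Gamma}\chi(\gamma^{-1}\alpha\gamma)$, where $\chi$ is read in $K^*$. The $q^2$-th powers of these sums are therefore also a system of eigenvalues on regular differentials. By linear independence of characters, $q^2\chi$ occurs in $H^0(\cY,\Omega^1)$. Hence $D(\chi)=0$.

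\emph{Step 2: the claim holds if $D$ vanishes identically.}
We have $\sigma_i\sigma_j\neq1$ for $i\ne j$, so Theorem \ref{terminal} shows that the $q^2$-th power map permutes the $\sigma_i$. Let $J\le\Z$ consist of those $j$ for which the $p^j$-th power map does so. Then $J$ contains $2n$. It does not contain $nh$: otherwise inversion would permute the $\sigma_i$, they would all be involutions, and $\cY$ would be rational. Hence $J=2j\Z$, with $j\mid n$ and $nh/j$ odd. So $\cY$ has type $p^j$, and $\cX$ is a quotient of $\cH_{p^j}$. By minimality, $p^j=q$.

This settles $|\Gamma|=1$. It also settles $|\Gamma|=3$, since the fixed characters then have order dividing $3$ and satisfy $q^2\chi=\chi$.

\emph{Step 3: $\Gamma=\langle\tau\rangle$ interchanges the first two branch points.}
Let $k$ be the order of $\sigma_3$ and $r=|A|/k$. Then $k\mid Q+1$. It is enough to show $q^2\equiv1\pmod k$. Indeed, since $-1$ is a power of $p$ modulo $k$, this gives $q\equiv\pm1\pmod k$ and $q^2\equiv1\pmod{2k}$. So $D$ vanishes also on the fixed characters $(a,a,-2a)$.

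The characters with the same third coordinate as $(a,b,c)$ are $(a+\epsilon,b-\epsilon,c)$ with $r\epsilon=0$. The sum of $D$ over them is $\delta(ra)+\delta(rb)+r\delta(c)$, where $ra,rb\in\frac1k\Z$. Only fixed characters contribute to this sum.
\begin{itemize}
\item For even $r$ they come in pairs, with first coordinates $a_0$ and $a_0+\frac12$, whose contributions cancel.
\item For odd $r$ there is exactly one for each $c$. So they form a group of order $k$, and the contribution is $2\delta(a_0)+\delta(c)$ with $a_0\in\frac1k\Z$.
\end{itemize}
Let $\Delta$ be the maximum of $|\delta|$ on $\frac1k\Z/\Z$. We obtain $r\Delta\le2\Delta$ or $(r-1)\Delta\le4\Delta$, respectively. Thus $\delta(1/k)=0$, as required, unless $r\in\{1,2,3,5\}$.

In these cases write $\cY$ as $y^k=x^i(x^r\pm1)$, with $\tau(x)=1/x$, and put $z=x+1/x$. Then $\cX$ has an equation
$$w^k=(z-2)^{e_+}(z+2)^{e_-}\prod\nolimits_j(z-z_j).$$
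The $z_j$ come from the pairs $x\neq1/x$ of roots of $x^r\pm1$. Modulo $k$, we have $2e_+\equiv1$ if $1$ is a root and $2e_+\equiv0$ otherwise, and likewise for $e_-$ and $-1$. If this cover has three branch points, then $\cX$ is itself a triangle cover of type $Q$, and the case $\Gamma=1$ applies. There are more branch points only in two cases.
\begin{itemize}
\item $r=2$ and $e_+=e_-=k/2$. Then $\cY$ is $y^k=x+1/x$ and $\tau$ centralizes $A$. So $\sigma_1=\sigma_2$, and the exponent of $A$ divides $Q+1$. Again $\cX$ is a triangle cover of type $Q$, with group $A$.
\item $r=5$ and $k\ne5$ is odd. For $k=3$ we have $q^2\equiv1\pmod k$. For $k>5$ the four exponents are proportional to $1,2,2,-5$, and $\Phi$ multiplies them by a common unit. Only the residue $2$ is repeated, so this unit is $1$ and the point with exponent $1$ is rational. By Lemma \ref{fix}(ii), applied to the inertia group over $z=\infty$, all ramified points are rational. Now Lemma \ref{fix}(i) gives $k\mid q+1$.
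\end{itemize}

\emph{Step 4: $\Gamma\cong\mathbf S_3$.}
The exponent $M$ of $A$ divides $Q+1$, and it is enough to show $q^2\equiv1\pmod M$. The group $A$ is the quotient of $\Z[\zeta_3]$ by an ideal stable under conjugation. This ideal is $(k)$ or $(k(1-\zeta_3))$, and $M=k$ or $3k$ accordingly. The characters are the triples in $\frac1M\Z/\Z$ of sum $0$ whose coordinates agree modulo $\frac1k\Z$.

Let $k\ge9$. The Fourier transform $\hat D$ is a function on $A$ supported on $\bigcup\langle\sigma_i\rangle$. The value $\hat D(\sigma_1)$ is a nonzero multiple of $\cot(\pi u/M)-\cot(\pi/M)$, where $uq^2\equiv1\pmod M$. Write the elements of $A$ as triples of exponents of the $\sigma_i$. Since $D$ is supported on characters fixed by a transposition,
$$\sum_{\gamma\in\mathbf S_3}{\rm sgn}(\gamma)\hat D(\alpha+\gamma\beta)=0\qquad\text{for all }\alpha,\beta\in A.$$
For $\alpha=(1,-1,3)$ and $\beta=(0,1,-3)$ the six arguments are
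$$(1,0,0),\ (2,-1,0),\ (-2,0,3),\ (1,-4,4),\ (2,-4,3),\ (-2,-1,4).$$
Each of the last five has distinct coordinates modulo $k$, so lies in no $\langle\sigma_i\rangle$. Hence $\hat D(\sigma_1)=0$ and $u\equiv1$.

Let $k\le8$. As $-1$ is a power of $p$ modulo $M$, we have $p^2\equiv1\pmod M$ unless $M\in\{5,7,9,18,21\}$.

For $M=5,7,9$ each involution of $\Gamma$ is conjugate under $A$ to a transposition of the Fermat coordinates. On the part of $H^1$ belonging to a character $(a,a,-2a)$, that transposition acts as the hyperelliptic involution of $y^M=x(1-x)$. So $g$ is the number of unordered triples of distinct positive integers with sum $M$ which represent characters. This number is $0,1,0$ respectively, against $g\ge2$.

For $M=18,21$ the squares of units form the groups $\langle7\rangle$ and $\langle16\rangle$ of order $3$. We have $7\cdot(1,7,10)\equiv(7,13,16)\pmod{18}$ and $16\cdot(1,7,13)\equiv(16,7,19)\pmod{21}$. In both cases the sum of the coordinates changes, so Step 1 forces $q^2\equiv1\pmod M$.
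\end{proof}

\section{$G$ fixes a point of $\cH_Q(\F_{Q^2})$}\label{point}

Let $G$ fix the point $P_\infty$ of $y^Q+y=x^{Q+1}$, and put $Z_0=\{\gamma:\gamma^Q=-\gamma\}$. Up to conjugacy $G=S\rtimes C$, where $C$ is generated by $(x,y)\mapsto(\lambda x,\lambda^{Q+1}y)$, with $\lambda$ of order $m\mid Q^2-1$. The group $S$ consists of the maps
$$(x,y)\mapsto(x+\beta,\;y+\beta^Qx+\tfrac12\beta^{Q+1}+\gamma),\qquad\beta\in V,\quad\gamma+W=\varphi(\beta).$$
Here $V\subseteq\F_{Q^2}$ is a vector space over $E=\F_p(\lambda)$. The set $W\subseteq Z_0$ is a vector space over $E_1=\F_p(\lambda^{Q+1})$ containing $\beta^Q\beta'-\beta\beta'^Q$ for all $\beta,\beta'\in V$. The map $\varphi:V\to Z_0/W$ is additive, with $\varphi(\lambda\beta)=\lambda^{Q+1}\varphi(\beta)$. Conversely, all such data define a group. Put
$$d=\gcd(m,Q+1),\quad m'=\frac md,\quad p^a=\frac Q{|W|},\quad p^b=\frac Q{|V|},\quad l=\frac{p^a-1}{m'},\quad k=\frac{p^b+1}d.$$
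Note that $\varphi=0$ if $d>1$. The genus formula of \cite{GSX} is
\begin{equation}\label{gsx}
2g=l(k-1).
\end{equation}
In particular, the following quotients of $\cH_q$ exist.
\begin{itemize}
\item[(Q1)] Take $V=0$ and $m=m'(q+1)/k$. This allows any $k\mid q+1$, any $m'\mid q-1$ prime to $k$, and any $p^a\le q$ with $m'\mid p^a-1$. For $k=2$ the quotient is a double cover of a line.
\item[(Q2)] Take $m\mid q-1$ and $V\subseteq\F_q$. This allows any powers $p^a,p^b\le q$ of $|E_1|,|E|$, respectively.
\end{itemize}

Let $\cX_1=\cH_Q/S$ and $\cX_2=\cX_1/C_d$, where $C_d\le C$ has order $d$. Then $\cX=\cX_2/C'$, with $C'=C/C_d$ of order $m'$. The group $U=Z_0/W$ acts on $\cX_1$ and $\cX_2$. The quotients are lines, with coordinates $\xi=\prod_{\beta\in V}(x-\beta)$ and $t=\xi^d$. We write $P_\infty$ also for its images.

For a character $\psi\ne1$ of $U$, the curve $\cX_1/\ker\psi$ has an equation
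\begin{equation}\label{AS}
\eta^p-\eta=f_\psi(\xi)=\sum_{j=0}^bc_j\xi^{p^j+1}+c\,\xi,\qquad c_b\ne0,
\end{equation}
with $c=0$ if $\varphi=0$; compare \cite{GV,BH}. Indeed, it is the quotient of a curve $\eta^p-\eta=c'x^{Q+1}$ by a lift of $V$. Subtracting from $\eta$ a quadratic expression in additive polynomials of $x$ makes $\eta$ invariant, and the degree is given by \eqref{gsx}.

The translations of $\xi$ which lift to \eqref{AS} form the set $R_\psi$ of the $p^{2b}$ roots of
$$\sum\nolimits_j\bigl((c_j\xi^{p^j})^{p^b}+(c_j\xi)^{p^{b-j}}\bigr).$$
By comparing orders, $R_\psi=\xi(V^\perp)$, where $V^\perp\subseteq\F_{Q^2}$ is taken with respect to $\psi(\beta^Q\beta'-\beta\beta'^Q)$. So $R_\psi$ is a vector space over every subfield of $\F_{Q^2}$ over which $V$ is one. Finally $\cX_\psi=\cX_2/\ker\psi$ is given by $\eta^p-\eta=F_\psi(t)$, where $F_\psi(\xi^d)=f_\psi(\xi)$ and $\deg F_\psi=k$.

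There are two cases.
\begin{itemize}
\item[(I)] $m\mid Q-1$. Then $d\le2$, and $p^b$ is a power of $s=|E|$.
\item[(II)] $m\nmid Q-1$. Then $|E|=s^2$, both $Q$ and $p^b$ are odd powers of $s$, and we have $1<d\mid s+1$ and $m'\mid s-1$.
\end{itemize}

\subsection{Groups of Kummer type}

We say that $G$ is of \emph{Kummer type} if $\cX_2$ has an equation $t^k=L(\eta)$, where $L$ is additive and separable of degree $p^a$, the group $U$ translates $\eta$, and $C'$ acts diagonally.

This holds if every $f_\psi$ is a monomial. In particular it holds if $V=0$, if $b=0=\varphi$, or if $p^b=s$ in case (II). It also holds if $\cX_2$ is hyperelliptic, since the hyperelliptic involution is central and $\cX_2/U$ is rational.

\begin{proposition}\label{kummer}
If $G$ is of Kummer type, then $\cX$ descends.
\end{proposition}

\begin{proof}
Lemma \ref{fix}, applied to the $Q$-maximal curve $\cX_2$, gives $k\mid Q+1$. Also $\gcd(k,m')=1$, because a tame group fixing the origin of $\cX_2$ is cyclic. Identify $U$ with the roots of $L$, scaled so that $1\in U$. Then $\cX$ is a cyclic cover of degree $k$ of the $\eta^{m'}$-line. It is totally ramified over the $l+2$ points $\infty$ and $u^{m'}$, $u\in U$.

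If $l=1$, Proposition \ref{triangle} applies. If $l=2$, then $k>2$, $U=E_1$, and $\cX$ is a triangle cover of degree $2k$. Suppose in addition that $\cX$ is hyperelliptic. Then the eigenvalues of an automorphism of order $k$ at its four fixed points are $\zeta,\zeta,\zeta^{-1},\zeta^{-1}$. Those over $1,-1,0$ are $\zeta,\zeta,\zeta^{m'}$. So $p^a=2m'+1\equiv-1\pmod{2k}$. Since $Q$ is a power of $p^a$ and $k\mid Q+1$, we get $2k\mid Q+1$, and Proposition \ref{triangle} applies again.

In all other cases Lemma \ref{fix} gives $k\mid q+1$, $l<q$, and $u^{m'}\in\fqs$ for all $u\in U$. If $k=2$, the $u^{m'}$ are squares in $\fqs$, by Lemma \ref{basic}(iii). If $k>2$, then $\cX$ is not hyperelliptic, since a tame automorphism of order greater than $2$ of a hyperelliptic curve fixes at most four points. In that case $h$ is odd and $\fqs\cap\F_Q=\F_q$.

Let $U=E_1$, so that the nonzero $u^{m'}$ are the $l$-th roots of unity. If $k>2$, then $l\mid p^j-1$ for $j=\gcd(a,n)$, and $(p^j-1)/l$ divides $m'$. If $k=2$, then $2l\mid q^2-1$ and $p^a\equiv1+l\pmod{2l}$. So $p$ has even order $2j$ modulo $2l$, with $j\mid n$ and $(p^j-1)/l$ an odd integer. In both cases (Q1) applies, with $j$ and $(p^j-1)/l$ in place of $a$ and $m'$.

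Let $\dim_{E_1}U\ge2$. The additive map $u\mapsto u^{q^2}$ preserves every $E_1$-line of $U$ and fixes $1$, so it is the identity. Thus $E_1\subseteq\fqs$. It follows that $E_1\subseteq\F_q$; for $k=2$ the reason is that $m'$ is odd, so that $E_1$ consists of squares of $\fqs$. Finally $p^a/|E_1|<l<q$ gives $p^a\le q$, and (Q1) applies.
\end{proof}

\subsection{Lifting the Frobenius morphism}

In general $U$ does not act on $\cX$, but it gives correspondences on $\cX$. These turn out to be rigid when
\begin{equation}\label{neg}
(k-1)(p^a-m')>2m'^2.
\end{equation}

\begin{proposition}\label{exceptions}
If $G$ is not of Kummer type, $m'>1$, and \eqref{neg} fails, then $\cX$ descends.
\end{proposition}

\begin{proof}
We first find the possible parameters. Note that $p^a-m'=(l-1)m'+1$.
\begin{itemize}
\item Case (I), $d=1$, $b>0$. Here $m$ is odd, so $k-1\geq s>2m$ and $l\ge2$. Hence \eqref{neg} holds.
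\item Case (I), $d=1$, $b=0$. Then $\varphi\ne0$, so $\lambda^2=\lambda^{p^i}$ with $1<p^i<s$. Write $p^i=\alpha m+2$ and $2s/p^i=\alpha'm+1$. The integers $\alpha,\alpha'$ are positive and odd, and $\alpha\equiv2\alpha'\pmod p$. So either $\alpha\alpha'\ge5$, or $(\alpha,\alpha',p)=(1,3,5)$ and then $(m,s)=(3,25)$. Since $2s=(\alpha m+2)(\alpha'm+1)$, in both cases $s-m>2m^2$. As $p^a\geq s$, \eqref{neg} holds.
\item Case (I), $d=2$. Here $k-1=(p^b-1)/2$, $b>0$ and $2m'\le s-1$. So \eqref{neg} can fail only if $p^b=s$ and $l\le2$.
\item Case (II). Here $p^b\ge s^3$, so $k-1\ge s^2-s$, and $m'\mid s-1$. Thus \eqref{neg} can fail only if $l=1$, $p^b=s^3$, $d=s+1$ and $m'=s-1$.
\end{itemize}
Put $r=p^a$. The remaining pairs $(m,p^b)$ are $(r-1,r)$, $(2r-2,r^2)$ and $(r^2-1,r^3)$.

In each of them $E_1=\F_r$, and $\cX_1$ is $\eta^r-\eta=f(\xi)$. Here $f$ is a combination of the $\xi^{p^i+p^j}$ with $0\le i<a$ and $i\le j\le i+b$, and $f(\lambda\xi)=\lambda^{Q+1}f(\xi)$. This forces $f=c_1\xi^{p^b+1}+c_0\xi^\nu$, with $c_1\ne0$ and $\nu=2,2,r+1$ respectively. With $w=\xi^m$ and $\theta=\eta/\xi^\nu$, the curve $\cX$ is respectively
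$$w^2\theta^r-\theta=c_1w+c_0,\qquad w\theta^r-\theta=c_1w^{(r+1)/2}+c_0,\qquad w\theta^r-\theta=c_1w^r+c_0.$$
The first curve is hyperelliptic with $2g=r-1$. So $r\le q$, and (Q1) applies with $k=2$, $m'=1$. The third is projectively equivalent to $\cH_r$, so $q=r$.

For the second put $\gamma=(r+1)/2$. Then $g=\gamma(\gamma-1)$, and $r\ge5$ because $(p,g)\ne(3,2)$. The function $\theta$ has degree $\gamma$ and tame ramification index $\gamma-1$ at $P_\infty$. So $K(\cX)/K(\theta)$ has no proper intermediate field. By the Castelnuovo--Severi inequality, $K(\theta)$ is the only rational subfield of index at most $\gamma$. Hence $\cX$ is not hyperelliptic, $h$ is odd, and $n$ is even, since $\F_{r^2}\subseteq\F_Q$. Also $\Phi$ preserves $K(\theta)$, so $q>r$ by \eqref{gon}.

We claim that $q\ge r^2$. This is clear for $r=5$. For $r\ge7$ the other ramification indices of $\theta$ lie in $\{1,2,\gamma\}$. So $P_\infty$ is rational, and $q+1$ is a non-gap there by \eqref{fund}. The Weierstrass semigroup of $\cX_1$ at $P_\infty$ is $\langle r,r^2+1\rangle$. Hence $(2r-2)(q+1)=ir+j(r^2+1)$ with $i,j\ge0$, and reduction modulo $r$ gives $j\ge r-2$. Thus $q>r^2/3$, which proves the claim. Now (Q2), with $m=2(p-1)$, $a=1$ and $p^b=r^2$, gives the genus $(r^2-1)/4=g$.
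\end{proof}

\begin{lemma}\label{lift}
Assume that $m'=1$ or that \eqref{neg} holds. Let $\mu=\pm q_1$ be a multiplier of $\cX$. Then some $\cX_\psi$ has a Frobenius morphism acting as $\mu$ on its Jacobian. If $E_1\subseteq\F_{q_1^2}$, then $\mu$ is a multiplier of $\cX_2$. Otherwise $l\mid q_1^2-1$.
\end{lemma}

\begin{proof}
We may assume $m'>1$. Let $\Phi$ have multiplier $\mu$, and let $\pi:\cX_2\to\cX$ be the quotient map. For $0\ne z\in U$ we have $C'\cap z^{-1}C'z=1$. So $(\pi,\pi z)$ maps $\cX_2$ birationally onto a curve $D_z\subset\cX\times\cX$ of bidegree $(m',m')$. Its self-intersection is
$$D_z^2=2m'^2-\sum_{c,c'\in C'}{\rm tr}\bigl(czc'z^{-1}\mid H^1(\cX_2)\bigr).$$
The trace is $(p^a-1)(k-1)$ for the identity and $1-k$ on the rest of $U$. It is $0$ on $(U\rtimes C')\setminus U$, whose elements are tame with two fixed points. Thus $D_z^2=2m'^2-(k-1)(p^a-m')<0$.

Since $\Phi$ is a scalar on the Jacobian, the irreducible curve $(\Phi\times\Phi)(D_z)$ is numerically equivalent to $D_z$. So it meets $D_z$ negatively, and equals $D_z$. We obtain a lift $\Phi_z$ of $\Phi$ to $\cX_2$ which normalizes both $C'$ and $z^{-1}C'z$. It therefore normalizes the group $E_1z\rtimes C'$ which they generate, and fixes $z$.

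Choose $z_0\neq0$ and put $\Phi_2=\Phi_{z_0}$. Any two lifts differ by an element of $C'$. So $\Phi_2$ normalizes $U$ and preserves each $C'$-orbit in $U$. It fixes $P_\infty$, hence acts on $C'$ by the $q_1^2$-th power, and acts on $U$ semilinearly with respect to that power.

If $\dim_{E_1}U\ge2$, this action preserves all lines and fixes $z_0$. It is then trivial, and $E_1\subseteq\F_{q_1^2}$. If $U=E_1z_0$, it is $xz_0\mapsto x^{q_1^2}z_0$. Then $l\mid q_1^2-1$, and the characters factoring through ${\rm Tr}_{E_1/\F_p}$ are fixed.

Finally, $H^1(\cX_2)$ is the sum of its $\psi$-components, $\psi\ne1$, and $C'$ permutes these freely. So $H^1(\cX)$ projects onto each of them. Hence $\Phi_2$ acts as $\mu$ on the $\psi$-component whenever it fixes $\psi$.
\end{proof}

\subsection{The general case}

\begin{lemma}\label{gauss}
Let $h$ be odd, $b\ge1$ and $d\le p^{b/3}+1$. Suppose that $\cX_\psi$ is $q$-maximal.
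\begin{itemize}
\item[(i)] If $V$ is a vector space over a subfield $E'$ of $\F_{Q^2}$, then $E'\subseteq\fqs$.
\item[(ii)] In case {\rm(II)}, if $p^b=q\ge s^3$, then $f_\psi$ is a monomial.
\end{itemize}
\end{lemma}

\begin{proof}
If $b=1$, then $|E'|\le|R_\psi|=p^2$. So let $b\ge2$ and $\kappa=p^{b/3}>2$. Then $k-1\ge\kappa^2-\kappa>\kappa$.

The Frobenius morphism acts by $t\mapsto\alpha t^{q^2}+t_0$. We show that $t_0=0$ if $d>1$. Let $p^e$ be the exact power of $p$ dividing $k-1$. A proper divisor of $p^b+1$ of the form $p^e+1$ is at most $\kappa+1$, so $k-1\ge2p^e$. The exponent $k-p^e$ is thus prime to $p$ and larger than $k/2$, whereas the non-leading terms of $F_\psi$ have degree at most $k/2$. Also $p\nmid\binom k{p^e}$. If $t_0\ne0$, this exponent would occur in the Artin--Schreier reduced form of $F_\psi(t+t_0)$ but not in $F_\psi$, a contradiction.

After scaling $t$, and translating it if $d=1$, we may therefore assume that $F_\psi\in\fqs[t]$. Let $\mathbf e$ be the canonical additive character of $\fqs$. By maximality, $\sum_{t\in\fqs}\mathbf e(F_\psi(t))$ has absolute value $(k-1)q$. This sum is the average of the quadratic Gauss sums $\sum_{x\in\fqs}\mathbf e(f_\psi(\theta x))$, as $\theta^d$ runs through $\fqs^*$. Hence
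\begin{equation}\label{avg}
k-1\le\text{the average of }|R_\psi\cap\theta\fqs|^{1/2}.
\end{equation}

(i) If $E'\not\subseteq\fqs$, then $[E':E'\cap\fqs]\ge3$, because $h$ is odd. The fields $E'$ and $\fqs$ are linearly disjoint over their intersection. So $|R_\psi\cap\theta\fqs|\le|R_\psi|^{1/3}=\kappa^2$, which contradicts \eqref{avg}.

(ii) By (i), $E\subseteq\fqs$. The spaces $\theta\fqs$ are $d$ eigenspaces of the $q^2$-th power map, and they occur equally often. They meet $R_\psi$ in independent $E$-subspaces. If none of these is $R_\psi$, then \eqref{avg} gives $q+1-d\le q/s+s+d-2$. This is false for $d\le s+1$ and $q\ge s^3$. So $R_\psi=\theta\fqs$ for some $\theta$. Its defining polynomial is then a binomial, and $f_\psi$ is a monomial.
\end{proof}

In the next proof Theorem \ref{kneser} plays the same role as in \cite{BMXY}.

\begin{proposition}\label{borel}
If $G$ fixes a point of $\cH_Q(\F_{Q^2})$, then $\cX$ descends.
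\end{proposition}

\begin{proof}
By Propositions \ref{kummer} and \ref{exceptions}, we may assume that $G$ is not of Kummer type and that Lemma \ref{lift} applies. If $\cX$ were hyperelliptic, $+Q$ would be a multiplier of $\cX$, hence of $\cX_2$. Then $\cX_2$ would be hyperelliptic, and $G$ of Kummer type. So $\cX$ is not hyperelliptic and $h$ is odd. By Lemma \ref{lift} some $\cX_\psi$ is $q$-maximal, and counting its points gives $k-1\le q$.

\emph{Case (I).} If $b\ge1$, Lemma \ref{gauss} gives $E\subseteq\fqs\cap\F_Q=\F_q$. If $b=0$, then $k=2$, $m$ is odd and $E=E_1$. If moreover $E\not\subseteq\F_q$, Lemma \ref{lift} gives $l\mid p^j-1$ for $j=\gcd(a,n)$. Then (Q1) applies, with $j$ and $(p^j-1)/l$ in place of $a$ and $m'$.

So let $E\subseteq\F_q$. Then $\cX_2$ is $q$-maximal, and $k-1\le q$ gives $p^b\le q$. By (Q2) it remains to prove $p^a\le q$.

If $d=2$, note that $U$ acts semiregularly on the $q^2+q(p^a-1)(k-1)$ rational points of $\cX_2\setminus\{P_\infty\}$. Since $p\nmid k-1$, we get $p^a\mid q$.

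If $d=1$, write the equations \eqref{AS} over $\fqs$ and delete their terms of degree at most $1$. This multiplies each Gauss sum $p^bq$ by a $p$-th root of unity. That root is $1$, since the Gauss sum of a quadratic form has a rational square. The resulting fibre product is therefore $q$-maximal. Its involution $\xi\mapsto-\xi$ has $p^a+1$ fixed points, so $p^a\le q$ by Lemma \ref{fix}(iii).

\emph{Case (II).} Here $V\ne0$ and $p^b\ge s^3$. Let $T$ be the additive span of the $\beta\beta'^Q$ with $\beta,\beta'\in V$, and let $E'=\{x:xT\subseteq T\}\supseteq E$. Then $|E'|=s'^2$, where $s'$ is an odd power of $s$. The space $V'=E'V$ gives the same span $T$. The space $W$ contains $T\cap Z_0$, which has order $|T|^{1/2}$. So $V',W,C_d$ define a subgroup of $\PGU(3,Q)$.

Put $p^{b'}=Q/|V'|$, an odd power of $s'$. Theorem \ref{kneser} gives $|W|\ge|V'|/s'$, that is,
\begin{equation}\label{kn}
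1<p^a\le s'p^{b'}.
\end{equation}
In particular $p^{b'}\ge s'$. Either $s'\ge s^3$ or $V'=V$, so $p^{b'}\ge s^3$. The curve attached to the new subgroup and to $\psi$ is covered by $\cX_\psi$, so it is $q$-maximal. Lemma \ref{gauss}(i) now gives $E'\subseteq\fqs$.

Consequently $m\mid q^2-1$, $\gcd(m,q+1)=d$, the curve $\cX_2$ is $q$-maximal, and $q$ is an odd power of $s'$. From $p^b/s^2<k-1\le q$ we get $p^b\le q$. Equality is excluded, since Lemma \ref{gauss}(ii) would make every $f_\psi$ a monomial. Hence $q=p^{b'}s'^{2j}$ with $j\ge1$.

Write $\F_q=\F_{s'}(\theta)$. The $E'$-span of $1,\theta,\dots,\theta^{j-1}$ has order $q/p^{b'}$. Choose in it an $E$-subspace $V_0$ of order $q/p^b$. The elements $\beta^q\beta'-\beta\beta'^q$, for $\beta,\beta'\in V_0$, span an $\F_{s'}$-space of order at most $s'^{2j-1}$. By \eqref{kn} this is at most $q/p^a$. So they lie in an $E_1$-subspace $W_0$ of $\{\gamma:\gamma^q=-\gamma\}$ of order $q/p^a$. The data $V_0,W_0,\lambda$ define a subgroup of $\PGU(3,q)$ with the same $l$ and $k$.
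\end{proof}

\section{The remaining subgroups}\label{rest}

By \cite{FT}, either $2g=q(q-1)$ or $4g\le(q-1)^2$. So $g=3$ if $q=3$, and $g\in\{2,3,4,10\}$ if $q=5$. These values are given by (Q1), except for $g=3$, $q=5$, which comes from the subgroup of order $3$ of a Singer group. Only $g=2$ is possible here for a hyperelliptic curve. We may thus assume $q\ge7$ and $h\ge2$. By \eqref{fund} for $h\ge3$, and by \eqref{gon} for $h=2$,
\begin{equation}\label{small}
2g<Q^{2/3}.
\end{equation}

\begin{proposition}\label{pole}
If $G$ is as in Theorem \ref{sub}(c), then $\cX$ descends.
\end{proposition}

\begin{proof}
The cover $\cH_Q\to\cH_Q/Z=\mathbb P^1$ is totally ramified over $\mathbb P^1(\F_Q)$ and unramified elsewhere. The cyclic group $GZ/G$, of order $k$ say, acts on $\cX$ with rational quotient. The group $\bar G=GZ/Z$ contains a four-group, and lifts of its generators anticommute. So $G$ contains the involution of $Z$, and $k\mid(Q+1)/2$.

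Let $h$ be even. Then $k$ is odd, and $q$ has order divisible by $4$ modulo each prime factor of $k$. By Lemma \ref{fix}(i), every nontrivial element of $GZ/G$ has at most two fixed points. This gives $g=0$, a contradiction.

So $h\ge3$ is odd. Lemma \ref{fix}(iii) gives $|\bar G|\ge(Q+1)/(q+1)\ge43$. This excludes $\mathbf A_4$ and $\mathbf S_4$. For $\mathbf A_5$ it leaves only $Q=343$, but $5\nmid|\PGU(3,343)|$. Hence $\PSL(2,s)\le\bar G\le\PGL(2,s)$, with $s\ge5$ and $Q=s^e$. From $s^3>|\bar G|\geq\frac78Q^{2/3}$ we get $e\le4$.

The commutator subgroup of $G$ contains $\SL(2,s)$. Let $N$ be the preimage of $\PGL(2,s)$ in $\cM_Q$. Then $N/\SL(2,s)$ is abelian of order prime to $p$. So $\cX\to\cH_Q/N$ is a tame abelian cover, branched only at the $\PGL(2,s)$-orbits in $\mathbb P^1(\F_{s^2})\cup\mathbb P^1(\F_Q)$.

For $e\le2$ there are two such orbits, and $g=0$. For $e=3$ there are three, and $N={\rm GU}(2,s)Z$. So the exponent of $N/G$ divides $Q+1$, and Proposition \ref{triangle} applies.

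Let $e=4$. A coordinate on $\cH_Q/N$ is $u=(x^s-x)^{s^2+1}/(x^{s^2}-x)^{s+1}$. For $x\in\F_{s^4}\setminus\F_{s^2}$ and $x_i=x^{s^i}$ we have
$$u=\frac{(x_1-x_0)(x_3-x_2)}{(x_2-x_0)(x_3-x_1)},\qquad\text{whence}\qquad u^s+u=1.$$
These $x$ form $s$ orbits. So $\infty$ and all the roots of $u^s+u=1$ lie under fixed points of $GZ/G$, which are rational by Lemma \ref{fix}(ii). Taking cross-ratios gives $\F_s\subseteq\fqs$. This is impossible for $s^4=q^h$ with $h\ge3$ odd.
\end{proof}

\begin{proposition}\label{prim}
If $G$ is as in Theorem \ref{sub}(d), (e) or (f), then $\cX$ descends.
\end{proposition}

\begin{proof}
We use \eqref{RH} throughout; compare \cite{MZ2}.

(d) The perspectivities in $G$ are its $\nu\le s^2$ involutions, and $i(\sigma)\le2$ for the other nontrivial elements. If $e\ge3$, then $2g\ge Q(Q-s^2-1)/(s^3-s)\ge\frac45Q$, against \eqref{small}. If $e=1$, then \eqref{gsx}, applied to a subgroup of order $Q(Q-1)/2$, gives $g\le1$.

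If $e=2$, all the other nontrivial elements have $i(\sigma)=2$, so $2g|G|=(Q-1)(Q-\nu)$. This gives $g=0$ for $\PGL(2,s)$. For $\PSL(2,s)$ the curve is therefore hyperelliptic, and $\nu=s(s\pm1)/2$ gives $2g=s\mp1$. Since $2g\le q-1$ and $q\le s$, we get $2g=q-1$. This is the genus of the quotient $y^2=x^q+x$ of $\cH_q$.

(e) We use the following data, where the second line refers to $3\mid s+1$. The group $G$ has $\nu+s-1$ perspectivities, and $\nu'/3$ nontrivial elements lying in Singer subgroups of $\PGU(3,s)$.
$$\begin{array}{lll}
\PGU(3,s):&\nu=s^5,&\nu'=s^4(s^2-1)^2,\\[2pt]
\PSU(3,s):&\nu=(s^5-2s^2)/3,&\nu'=s^3(s^2-1)(s+1)^2(s-2)/3.
\end{array}$$
The Singer elements have $i(\sigma)=3$ if $3\nmid e$, and $i(\sigma)=0$ if $3\mid e$. For the other elements which are not perspectivities, $i(\sigma)$ does not depend on $e$. Since $g=0$ for $e=1$, we obtain
$$2g|G|=(Q-s)(Q-\nu)+\begin{cases}\nu'&\text{if }3\mid e,\\0&\text{otherwise.}\end{cases}$$
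For $e=3$ this gives $g=0$. For $e\ge7$ it gives $2g>\frac12Q^{6/7}$, against \eqref{small}. For $e=5$ it gives $g=0$ in the first line and $g=s^2+1$ in the second. In the latter case $\cX$ is a cyclic triple cover of a line, and $h\ge3$ because $Q\equiv-1\pmod3$. Then \eqref{gon} gives $g\le q\le s^{5/3}$, a contradiction.

(f) For $\mathbf A_5$ we have $120g\ge Q^2-16Q-29$ and $Q\ge49$, against \eqref{small}. In the other cases $h\ge3$ and $2g\ge Q(Q/|G|-1)$. Either $Q=343$ and $|G|\le216$, or $Q\ge729$ and $|G|\le360$, or $Q\ge5^6$ and $|G|\le2520$. Each of these contradicts \eqref{small}.
\end{proof}

Theorem \ref{sub}, Lemma \ref{torus}, and Propositions \ref{triangle}, \ref{borel}, \ref{pole} and \ref{prim} together prove Theorem \ref{main}.

\section{The list of genera of $\fqs$-maximal quotients of Hermitian curves}\label{final}

We consider genera $g\ge2$, with $g\ge3$ if $p=3$. Let $\Sigma(q)$ be the set of genera of the quotients of $\cH_q$, and $\Sigma^{\rm hyp}(q)$ that of its hyperelliptic quotients. Let $\Sigma^*(q)$ be the set of genera of the $\fqs$-maximal curves which are Galois covered over $K$ by some Hermitian curve.

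\begin{theorem}\label{list}
For every odd prime power $q$,
$$\Sigma^*(q)=\bigcup_{q=s^h,\ h\text{ odd}}\Sigma(s)\ \cup\bigcup_{q=s^h,\ h\text{ even}}\Sigma^{\rm hyp}(s).$$
\end{theorem}

\begin{proof}
The curves on the right are $q$-maximal by Lemma \ref{basic}(ii). Conversely, let $\cX$ be a $q$-maximal quotient of a Hermitian curve, and let $s$ be least such that $\cX$ is $s$-maximal. By Lemma \ref{basic}(ii), $q=s^h$, with $h$ odd unless $\cX$ is hyperelliptic. Now apply Theorem \ref{main}.
\end{proof}

If $q\equiv1\pmod4$, every $s$ in the first union is $\equiv1\pmod4$, so that union is given by \cite{MZ}. The second union is empty unless $q$ is a square, and its elements are at most $(\sqrt q-1)/2$. For a prime $q$ we get $\Sigma^*(q)=\Sigma(q)$.

We finally show that Theorem \ref{main} cannot be strengthened from the genus to the curve.

\begin{proposition}\label{example}
Let $s\ge5$ be a power of $p$ with $s\not\equiv1\pmod3$, and let $q=s^5$. There is a $q$-maximal quotient of $\cH_{q^3}$ of genus $q(s-1)/2$ which is not a quotient of $\cH_{q'}$ for any subfield $\F_{q'}$ of $\F_q$.
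\end{proposition}

\begin{proof}
Apply (Q1) to $\cH_{q^3}$, with $k=q+1$, $p^a=s^3$ and $m'=s^2+s+1$. The quotient $\cX$ has the stated genus. We can write $\cX_2$ as $t^{q+1}=c(\eta^{s^3}-\eta)$, with $c^{q-1}=-1$.

Since $m'$ is prime to $q^2-1$, the curves $\cX$ and $\cX_2$ have equally many $\fqs$-rational points. The maps $\eta^{s^3}-\eta$ and $\eta^s-\eta$ have the same kernel and the same image on $\fqs$. So $\cX$ has as many rational points as $t^{q+1}=c(\eta^s-\eta)$, which is a quotient of $\cH_q$ of the same genus. Hence $\cX$ is $q$-maximal. Its genus exceeds that of $\cH_{q'}$ for every proper subfield $\F_{q'}$.

The diagonal automorphisms of $\cX_2$ induce an automorphism $\sigma$ of $\cX$ of order $(q+1)(s-1)$. It has two fixed points, with eigenvalues $\epsilon$ and $\epsilon^{-s^3}$.

Suppose that $\cX\cong\cH_q/G'$. The Riemann--Hurwitz formula gives $|G'|<q/3$. By \cite[Theorem B]{MW}, any two separable covers $\cH_q\to\cX$ then differ by an automorphism of $\cH_q$. So $\sigma$ lifts to an element $\tilde\sigma$ normalizing $G'$. In view of its order, $\tilde\sigma$ lies in the cyclic stabilizer of two rational points $P_1,P_2$. The group $\langle\tilde\sigma\rangle$ contains the center $Z$ of the corresponding $\cM_q$, and $Z\cap G'=1$.

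Conjugation by $Z$ is semiregular outside $\cM_q$, and $|G'|<|Z|$, so $G'\le\cM_q$. As in Proposition \ref{pole}, its image in $\PGL(2,q)$ contains no four-group. So $G'$ is tame or fixes one of $P_1,P_2$, say $P_1$. Since $\tilde\sigma$ normalizes the stabilizers of $P_1$ and $P_2$ in $G'$, the ratio of their orders is the order $q/p^a$ of a Sylow $p$-subgroup of $G'$.

The eigenvalues of $\sigma$ at the images of $P_1,P_2$ are therefore $\epsilon_1$ and $\epsilon_1^{-p^a}$, with $p^a\le q$. Comparing them with $\epsilon$ and $\epsilon^{-s^3}$ gives $p^a=s^3$. Then \eqref{gsx} requires $m=s^2+s+1$, which does not divide $q^2-1$.
\end{proof}

\end{document}
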